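\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def \cc {{\rm cap}}
\def \de {\partial}
\def \e {\varepsilon}
\def \L {\mathcal{L}}
\def \LL {\mathfrak{L}}
\def \M {\mathcal{M}}
\def \MM {\mathfrak{M}}
\def \W {\mathcal{W}}
\def \G {\mathbb{G}}
\def \O {\Omega}
\def \phi {\varphi}
\def \RN {\mathbb{R}^N}
\def \R {\mathbb{R}}
\def \sm {\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A converse to the Wiener criterion]{A converse to the Wiener criterion\\ for X-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
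We prove a converse of the theorem of Littman, Stampacchia, and Weinberger. In dimension at least three, consider a symmetric degenerate-elliptic operator in divergence form with bounded measurable coefficients, trace bounded away from zero, and a well-posed Dirichlet problem with continuous solutions. It obeys the classical Wiener criterion at a point if and only if it is uniformly elliptic outside a set which is thin at that point. We obtain this in the general setting of $X$-elliptic operators. On the way, we show that the capacity of compact sets determines the ellipticity class of an operator. Finally, we prove that the fine topology of a Carnot group, as an abstract topological space, determines the group.
\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\it 2020 Mathematics Subject Classification.} 35J70, 35H20, 31C15, 31C40.}
\let\thefootnote\relax\footnotetext{{\it Keywords}: degenerate-elliptic equations, Wiener criterion, capacity, fine topology.}

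\section{Introduction}\label{intro}

Let $X=(X_1,\ldots,X_m)$ be locally Lipschitz vector fields in $\RN$, $N\geq 3$, and let
\begin{equation}\label{oper}
\textstyle \M u=\sum_{i,j=1}^N\de_i(a_{i,j}(x)\de_j u),
\end{equation}
where the matrix $A=(a_{i,j})$ is bounded, measurable, symmetric, and nonnegative definite. Following Lanconelli and Kogoj \cite{LK}, we call $\M$ \emph{$X$-elliptic on a set $V$} if there are $\lambda,\Lambda>0$ such that
\begin{equation}\label{xell}
\textstyle \lambda|\xi|_x^2\leq\langle A(x)\xi,\xi\rangle\leq\Lambda|\xi|_x^2,\qquad\text{where } |\xi|_x^2=\sum_{j=1}^m\langle X_j(x),\xi\rangle^2,
\end{equation}
for a.e.\ $x\in V$ and all $\xi\in\RN$. For $X=(\de_1,\ldots,\de_N)$ this is uniform ellipticity. On $X$ we make the usual assumptions: the control distance $d$ is finite and continuous, and the $d$-balls satisfy, locally uniformly and for small radii,
\begin{equation}\label{DP}
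|B_{2r}|\leq C|B_r|,\qquad \int_{B_r}|u-u_{B_r}|\leq Cr\int_{B_{2r}}|Xu|\quad (u\in C^1).
\end{equation}
Here $u_{B_r}$ is the mean of $u$. We work in a bounded domain $D$, small enough to support the Sobolev inequality for $X$. We write $\L$ for the operator with matrix $\sum_jX_j\otimes X_j$, and $\cc$ for its capacity relative to $D$. The Wiener integral of a set $E$ at $y\in D$ is
$$\W_y(E)=\int_0^{\rho_y}\cc(E\cap B_\rho(y))\frac{\rho}{|B_\rho(y)|}\,d\rho,$$
with $\rho_y>0$ small. Tralli and Uguzzoni \cite{TU} proved that every operator which is $X$-elliptic on $D$ has the following property at each $y\in D$:
\begin{equation}\label{WC}
\begin{gathered}
\text{\emph{for every open $\O\Subset D$ with $y\in\de\O$,}}\\
\text{\emph{$y$ is regular for $\O$ if and only if $\W_y(D\sm\O)=+\infty$.}}
\end{gathered}
\end{equation}
They also assume that small $d$-spheres are connected. This can be dispensed with (see \cite{Bir,JB}), and it plays no other role here. In particular, the regular points depend only on the ellipticity class of the operator. In the Euclidean case these are the theorems of Wiener \cite{Wi} and of Littman, Stampacchia, and Weinberger \cite{LSW}.

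Wiener's test has been carried over to many classes of equations: weighted \cite{FJK}, of H\"ormander type \cite{HH,NS}, quasilinear \cite{KM}, in non-divergence form \cite{DKK}, and most recently $p$-parabolic \cite{AP} and of Kolmogorov type \cite{Ga}. All these results lead from a structure condition to the regular points. In the opposite direction, it is known that the regular points of a sub-Laplacian may differ from the classical ones \cite{HH}. The closest general result we know is due to ter Elst, Robinson, and Zhu \cite{ERZ} (see also \cite{R}), who recover uniform ellipticity from pointwise lower bounds for the heat kernel. Regularity of boundary points is, by contrast, a purely qualitative property. We are not aware of an earlier result which recovers ellipticity from it, even for the classical criterion.

Our purpose is to determine which operators \eqref{oper} satisfy \eqref{WC}. In order to speak of regular points, we need the Dirichlet problem to be well posed and to have continuous solutions. Put $\MM(u,v)=\int_D\langle A\nabla u,\nabla v\rangle$. We call $\M$ \emph{admissible} if
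\begin{itemize}
\item[(A1)] $\MM$ is closable on $C_0^1(D)\subset L^2(D)$, and $\|u\|_2^2\leq C\,\MM(u,u)$;
\item[(A2)] a function in the domain $H_\M$ of the closure is continuous in any open set where it solves $\M u=0$.
\end{itemize}
No Harnack inequality, Green function estimate, or underlying metric is assumed for $\M$. By the Harnack inequality of \cite{LK,GL}, all $X$-elliptic operators are admissible.

We shall prove (Theorem \ref{main}) that an admissible operator whose matrix has trace bounded away from zero satisfies \eqref{WC} at a \emph{single} point $y$ only if
\begin{equation}\label{fineell}
\text{\emph{$\M$ is $X$-elliptic on $D\sm T$, for an open set $T$ with $\W_y(T)<+\infty$.}}
\end{equation}
Together with the existence of a suitable cut-off function, this condition is also sufficient. In the Euclidean case the cut-off always exists. Thus the classical Wiener criterion holds for $\M$ exactly when the degeneracy of $\M$ is confined to a set with convergent Wiener integral (Corollary \ref{coreucl}). It also follows that two H\"ormander systems of constant rank have the same regular points if and only if they span the same distribution (Corollary \ref{cordistr}). The set $T$ cannot be omitted, even for polynomial vector fields (Remark \ref{example}). Without the normalization of the trace we prove only necessity, and then \eqref{fineell} holds up to an explicit scalar factor (Proposition \ref{nec}).

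The proof has two parts. First we turn \eqref{WC} into an inequality between the capacities of $\M$ and $\L$, valid outside a thin set. Here we borrow the exhaustion scheme of Nikishin's theorem \cite{Ni}. Then we show that comparable capacities force comparable coefficients (Theorem \ref{thcap}). If the capacities of all condensers were known, this would be easy, and geometric information has been drawn from such data since Gehring \cite{Ge}. We only know the capacities of sets relative to the fixed domain $D$. The main point is therefore to construct localized cut-off functions for $\M$, and this is where $N\geq3$ is needed.

The same ideas apply when the two structures live on different spaces and are related by an arbitrary bijection. We shall prove (Theorem \ref{thcarnot}) that two Carnot groups of dimension at least three are isomorphic as soon as their fine topologies are homeomorphic, even locally. In the final step we rely on Pansu's differentiability theorem \cite{P,Ma}.

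In Section \ref{sthin} we describe regularity for admissible operators by means of thin sets. Section \ref{scap} shows that capacity determines ellipticity. Section \ref{smain} contains the main theorem and its corollaries, and Section \ref{scarnot} deals with Carnot groups.

\section{Regularity and thin sets}\label{sthin}

Under (A1), $\MM$ is a regular, strongly local Dirichlet form, and $H=H_\M$ is a Hilbert space with norm $\|u\|=\MM(u,u)^{1/2}$. We recall some standard facts (see \cite[Chapters 2 and 3]{FOT} and \cite[Chapter I]{BH}).

The map $u\mapsto A^{1/2}\nabla u$ extends to a gradient $\nabla_\M$ on $H$. It obeys the product and chain rules, and $\nabla_\M u=0$ a.e.\ on each level set of $u$. We always use quasicontinuous Borel representatives; an inequality between them which holds a.e.\ in an open set holds there quasi-everywhere (q.e.). For $\O$ open, the closure $H(\O)$ of $C_0^1(\O)$ consists of the functions vanishing q.e.\ outside $\O$, and $u\in H$ is a \emph{solution in $\O$} if it is orthogonal to $H(\O)$.

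A \emph{potential} is a function $v\in H$ with $\MM(v,w)\geq0$ for all $w\geq0$. It is nonnegative, and $\MM(v,w)=\int w\,d\mu$ for a positive measure $\mu$ not charging sets of zero capacity. Every Borel set $E\Subset D$ is capacitable and has a capacitary potential $u_E$, with $0\leq u_E\leq1$ and $u_E=1$ q.e.\ on $E$. Its measure $\mu_E$ is carried by $\overline E$ and has mass $\cc_\M(E)=\|u_E\|^2$. For $E\subseteq F$ we have $\|u_F-u_E\|^2=\cc_\M(F)-\cc_\M(E)$.

If $u\in H$, $v$ is a potential, and $c\geq0$, then $w=(u-v-c)^+$ satisfies
\begin{equation}\label{trunc}
\|w\|^2=\MM(u-v,w)\leq\MM(u,w),\qquad\text{and so}\quad\|w\|\leq\|u\|.
\end{equation}
This gives the \emph{domination principle}: if $u$ is a potential with measure $\mu$, and $u\leq v+c$ holds $\mu$-a.e., then it holds q.e.

In the rest of this section $\M$ is admissible, $y\in D$ is fixed, and $B_r=B_r(y)\Subset D$.

\begin{definition}
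Let $\O\Subset D$ be open and $y\in\de\O$. The point $y$ is \emph{($\M$-)regular} if, for each $\phi\in C_0^1(D)$, the solution $u$ in $\O$ with $u-\phi\in H(\O)$ satisfies $u(x)\to\phi(y)$ as $\O\ni x\to y$.
\end{definition}

For $X$-elliptic operators this is the notion of \cite{TU}, by density and the maximum principle.

By (A2) and the closed graph theorem, solutions in $\O$ which converge in $H$ converge locally uniformly in $\O$. Since $A$ is bounded, $\cc_\M(\overline{B_r})\to0$ as $r\to0$. So, given $\e,\delta>0$, for small $r$ we have
\begin{equation}\label{far}
u_K\leq\e\ \text{ in } D\sm B_\delta\qquad\text{for every compact } K\subset B_r.
\end{equation}
Indeed this holds near the sphere $\{d(\cdot,y)=\delta\}$, and beyond it by the maximum principle.

For $v\in H$, let $P_rv$ be the solution in $B_r$ with $P_rv-v\in H(B_r)$. The functional $v\mapsto P_rv(y)$ is bounded and positive. Hence it equals $\MM(g_r,v)=\int v\,d\sigma_r$, where $g_r$ is a potential and $\sigma_r$ is a probability measure on $\overline{B_r}$. Since $P_rv\leq v$ for potentials,
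\begin{equation}\label{mean}
\int v\,d\sigma_r\leq v(y)\qquad\text{if $v$ is a potential and a solution near $y$.}
\end{equation}
For $s<r$, the function $g_s-g_r$ is orthogonal to all solutions in $B_r$, so it belongs to $H(B_r)$. Thus there is a continuous \emph{Green function} $g=g_\M\geq0$ on $D\sm\{y\}$ which equals $g_r$ outside $\overline{B_r}$. For compact $K\subset D\sm\{y\}$ we put
$$\omega(K)=\omega_\M(K)=u_K(y)=\int g\,d\mu_K.$$
For any set $E$, we let $\omega(E)$ be the supremum of $\omega(K)$ over the compact $K\subseteq E\sm\{y\}$. By domination, $\omega$ is monotone, and it is subadditive on compact sets and on open sets.

\begin{definition}
A set $E$ is \emph{($\M$-)thin} if $\omega(E\cap B_r)\to0$ as $r\to0$.
\end{definition}

\begin{lemma}\label{indep}
Let $K\subset D\sm\{y\}$ be compact and $\e>0$. If $r$ is small, then
$$1-\omega(K\cup F)\leq(1-\omega(K))(1-\omega(F))+\e$$
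for all compact $F\subset B_r\sm\{y\}$. Moreover, every set $E$ with $\omega(E)<1$ is thin.
\end{lemma}
\begin{proof}
The potential $v=u_K+(1-\omega(K))u_F$ is at most $1+\e$ on $F$, by the continuity of $u_K$ at $y$, and on $K$, by \eqref{far}. Hence $v\leq u_{K\cup F}+\e$, and we evaluate at $y$. If $a=\lim_{r\to0}\omega(E\cap B_r)$, we deduce $1-\omega(E)\leq(1-\omega(E))(1-a)$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{regthin}
The point $y\in\de\O$ is regular if and only if $D\sm\O$ is not thin.
\end{proposition}
\begin{proof}
Suppose $D\sm\O$ is not thin, and let $u$ be the solution with datum $\phi$, $|\phi|\leq1$. Given $\e$, take $\delta$ with $|\phi-\phi(y)|\leq\e$ in $B_\delta$. By Lemma \ref{indep} and \eqref{far}, there is a compact $K\subset D\sm(\O\cup\{y\})$ with $u_K(y)>1-\e$ and $u_K\leq\frac12$ outside $B_\delta$. Then $|\phi-\phi(y)|\leq\e+4(1-u_K)$ in $D$. By the maximum principle $|u-\phi(y)|\leq\e+4(1-u_K)$ in $\O$. Hence $\limsup_{x\to y}|u(x)-\phi(y)|\leq5\e$.

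Suppose now that $y$ is regular. Let $K=\overline{B_\rho}\sm\O$, and let $u$ be the solution with a datum $\phi\in C_0^1(B_\rho)$ such that $0\leq\phi\leq1$ and $\phi=1$ near $y$. Then $u\leq u_K$, so for every $\e$ we have $u_K\geq1-\e$ near $y$. Fix $r$ with $\int u_K\,d\sigma_r\geq1-\e$. The potentials of $K_j=K\sm B_{1/j}$ converge to $u_K$ in $H$. By \eqref{mean}, $\lim_j\omega(K_j)\geq1-\e$. Thus $\omega(K)=1$ for every $\rho$.
\end{proof}

We call \emph{chain} a sequence of nonempty compact sets $F_j\subset D\sm\{y\}$ such that $\max_{F_{j+1}}d(\cdot,y)\leq\frac12\min_{F_j}d(\cdot,y)$. If $E$ is its union, then $B_R\sm(E\cup\{y\})$ is an open set with $y$ on its boundary. We refer to it as the open set of the chain.

\begin{lemma}\label{hump}
Let $\M,\M'$ be admissible. Suppose $y$ is $\M$-regular for every open set for which it is $\M'$-regular. Then there is a constant $C_0$ such that
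$$\lim_{r\to0}\ \sup\{\omega_{\M'}(F)-C_0\,\omega_\M(F)\,:\,F\subset B_r\sm\{y\}\text{ compact}\}=0.$$
In particular, every $\M$-thin set is $\M'$-thin.
\end{lemma}
\begin{proof}
Write $\omega,\omega'$ for the two set functions. If the claim fails, for each $n$ there is $a_n>0$ such that every $B_r\sm\{y\}$ contains a compact $F$ with $\omega'(F)>2^n\omega(F)+a_n$. We build a chain in finite blocks. The $n$-th block consists of such sets, and it ends as soon as their values of $\omega'$ add up to at least $1$, hence to at most $2$. Thus $\sum_j\omega'(F_j)=+\infty$ and $\sum_j\omega(F_j)<+\infty$. We take each $F_{j+1}$ so close to $y$ that Lemma \ref{indep} applies to $\omega'$, with $\e=2^{-j}$ and $K=F_i\cup\ldots\cup F_j$, for all $i\leq j$. Then
$$1-\omega'\Big(\bigcup_{j\geq i}F_j\Big)\leq\prod_{j\geq i}(1-\omega'(F_j))+2^{1-i}=2^{1-i}.$$
So the union of the chain is $\M$-thin and not $\M'$-thin. By Proposition \ref{regthin}, the open set of the chain contradicts the hypothesis.
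\end{proof}

\begin{lemma}\label{open}
Let $T\Subset D$ be open, with $y\notin T$.
\begin{itemize}
\item[(i)] $\int u_T\,d\sigma_r\leq\omega(T)$ for every $r$.
\item[(ii)] There is an open set $T^*$, with $T\subseteq T^*\subseteq D\sm\{y\}$, such that $\omega(T^*)\leq3\omega(T)$ and $u_T\leq\frac13$ a.e.\ outside $T^*$.
\item[(iii)] If $\M$ is $X$-elliptic on $D$, then $T$ is thin if and only if $\W_y(T)<+\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Exhaust $T$ by compact sets $K_j\subset{\rm int}\,K_{j+1}$. Then $u_{K_j}\to u_T$ in $H$, and (i) follows from \eqref{mean}. Let $T^*$ be the union of $T$ and of the open sets $\{x\notin K_j\cup\{y\}:u_{K_j}(x)>\frac13\}$. If $K\subset T^*$ is compact, then $u_{K_j}\geq\frac13$ q.e.\ on $K$ for large $j$. So $u_K\leq3u_{K_j}$, which gives (ii).

If $T$ is not thin, it contains a chain with $\omega(F_j)\geq\frac12$. If $\W_y(T)=+\infty$, by monotone convergence it contains a chain with $\W_y(F_j)\geq j$. In either case we apply \eqref{WC} and Proposition \ref{regthin} to the open set of the chain, and we obtain (iii).
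\end{proof}

Statement (iii) is local at $y$, so it does not require $T\Subset D$.

\section{Capacity and ellipticity}\label{scap}

In this section the balls are centered at a point $x\in D$, and $h(s)=|B_s|/s^2$. Cut-off functions of the distance give $\cc(B_s)\leq Ch(s)$. By \eqref{DP} and the Sobolev--Poincar\'e inequality (see \cite{HK}), there is $\kappa>1$ such that
\begin{equation}\label{SP}
\Big(\frac1{|B_s|}\int_{B_s}|u-u_{B_s}|^{2\kappa}\Big)^{\frac1{2\kappa}}\leq C\,h(s)^{-\frac12}\|Xu\|_{L^2(D)}
\end{equation}
for $u\in H_\L$ and $s\leq R=R(x)$. We call $r=2^{-k}R$ a \emph{good radius} if $h(2^ir)\geq2^{i/2}h(r)$ for $0\leq i\leq k$. Since $|B_s|\leq Cs^N$ and $N\geq3$, we have $h(s)s^{-1/2}\to0$. Hence there are arbitrarily small good radii. We put
$$R_i=\{z\,:\,2^ir\leq d(x,z)\leq2^{i+1}r\}.$$

\begin{lemma}\label{good}
For all $\Gamma,\e>0$ there is an integer $n$, independent of $x$, such that the following holds for every sufficiently small good radius $r$.
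\begin{itemize}
\item[(i)] $h(r)\,(|F|/|B_r|)^{1/\kappa}\leq C\,\cc(F)$ for all compact $F\subset B_r$, where $C$ depends only on $X$ and $D$.
\item[(ii)] If $F$ is compact and $\cc(F)\leq\Gamma h(r)$, then $\cc(F\cap R_i)\leq\e h(r)$ for some $1\leq i\leq n$.
\end{itemize}
\end{lemma}
\begin{proof}
We sum \eqref{SP} over the radii $2^ir,2^{i+1}r,\ldots,R$. Since $|u_{B_R}|\leq C(x)\|Xu\|_2$ and $h(r)\to0$, we get
\begin{equation}\label{means}
|u_{B_{2^ir}}|\leq C\,2^{-i/4}h(r)^{-\frac12}\|Xu\|_2
\end{equation}
for each fixed $i\geq0$ and all small good $r$. Let $u$ be the $\L$-capacitary potential of $F$. Then (i) follows from \eqref{SP} and \eqref{means} with $i=0$.

In case (ii), put $s=2^{i+2}r$. For $i\geq i_0(\Gamma)$ we have $u_{B_s}\leq\frac14$, and so by \eqref{SP}
$$s^{-2}\,|\{u>\tfrac12\}\cap B_s|\leq Ch(s)\Big(\frac{\Gamma h(r)}{h(s)}\Big)^\kappa\leq C\,\Gamma^\kappa\,2^{-i(\kappa-1)/2}h(r).$$
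Let $\eta_i$ be equal to $1$ on $R_i$ and supported in $R_{i-1}\cup R_i\cup R_{i+1}$, with $0\leq\eta_i\leq1$ and $|X\eta_i|\leq C/s$. The test functions $(2u-1)^+\eta_i$ give $\sum_{i=i_0}^n\cc(F\cap R_i)\leq C(\Gamma)h(r)$. It suffices to take $n$ large.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{key}
Let $\M$ satisfy {\rm(A1)}. Let $T\Subset D$ be open, possibly empty, and let $e$ be its $\M$-capacitary potential. Then almost every point $x$ of
$$P=\{x\in D\sm T\,:\,e(x)\leq\tfrac13\}$$
has the following property. If there are $a,C_0>0$ and a neighborhood $U$ of $x$ such that
\begin{equation}\label{comp}
C_0^{-1}\cc(F)\leq a\,\cc_\M(F)\leq C_0\,\cc(F)\qquad\text{for all compact }F\subset U\sm T,
\end{equation}
then $C^{-1}|\xi|_x^2\leq a\langle A(x)\xi,\xi\rangle\leq C|\xi|_x^2$ for all $\xi$. The constant $C$ depends only on $C_0$, $X$, and $D$.
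\end{proposition}
\begin{proof}
Choose a dense sequence $v_k$ in $H$ such that $\MM(v_k,w)=\int f_kw$ for all $w\in H$, with $f_k\in L^2$. Put $b_k=\nabla_\M v_k$. Linear functions belong locally to $H$, and $L^2$-convergence implies a.e.\ convergence of a subsequence. Hence, for a.e.\ $x$,
\begin{equation}\label{dense}
A(x)^{1/2}\xi\ \text{ is in the closure of }\{b_k(x)\}_k\ \text{ for all }\xi\in\RN.
\end{equation}
Let $x\in P$ satisfy \eqref{dense} and be a Lebesgue point, with respect to the $d$-balls, of $\chi_P$, $A$, $f_k$, $|b_k|^2$, and $A^{1/2}b_k$ for all $k$. Neither these conditions nor $e$ change when $A$ is multiplied by a constant, so we may assume $a=1$. Below, $r$ is a small good radius and $h=h(r)$.

\emph{Step 1.} We construct $\phi\in H$ and a Borel set $G\subset P\cap B_r$ with
\begin{equation}\label{cutoff}
\begin{gathered}
0\leq\phi\leq1,\qquad\phi=0\text{ outside }B_{2^nr},\qquad\|\phi\|^2\leq Ch,\\
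\phi\geq\tfrac13\text{ q.e.\ on }G,\qquad|G|\geq\tfrac14|B_r|,
\end{gathered}
\end{equation}
where $n$ depends only on $C_0$, $X$, and $D$.

Take a compact $E\subset P\cap B_r$ with $|E|\geq\frac12|B_r|$. By \eqref{comp}, its $\M$-potential satisfies $\|u_E\|^2\leq Ch$. Put $S=\{u_E-e>\frac16\}\sm T$. By \eqref{trunc} and \eqref{comp}, every compact $F\subset S\cap U$ has $\cc(F)\leq\Gamma h$, with $\Gamma=\Gamma(C_0)$. Let $n$ be given by Lemma \ref{good} for this $\Gamma$ and for an $\e$ to be chosen. For $1\leq i\leq n$, pick a compact $F_i\subseteq S\cap R_i$ with $\cc_\M(S\cap R_i)\leq2\,\cc_\M(F_i)$. Applying Lemma \ref{good}(ii) to $\bigcup_iF_i$, and then \eqref{comp}, we find $i$ such that
$$\cc_\M(S\cap R_i)\leq2C_0\e h.$$
Let $\psi$ be the $\M$-potential of $S\cap R_i$, and let $w=(u_E-e-\psi-\frac16)^+$. Then $\|w\|^2\leq Ch$ by \eqref{trunc}, and $w=0$ q.e.\ on the whole ring $R_i$. Let $\phi=w$ in $B_{2^ir}$ and $\phi=0$ elsewhere. This is the product of $w$ with a smooth function whose gradient is supported in $R_i$. Hence $\phi\in H$ and $\|\phi\|\leq\|w\|$.

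On $G=E\cap\{\psi\leq\frac16\}$ we have $\phi\geq\frac13$ q.e. Every compact $F\subseteq E\sm G$ satisfies $\cc(F)\leq36C_0\|\psi\|^2\leq72C_0^2\e h$. By Lemma \ref{good}(i), we can fix $\e$ so that $|E\sm G|\leq\frac14|B_r|$. This proves \eqref{cutoff}.

\emph{Step 2.} We prove the upper bound. Put $\ell(z)=\langle\xi,z-x\rangle$. By the continuity of the vector fields, $|\ell|\leq Cr(|\xi|_x+o(1))$ in $B_{2^nr}$ as $r\to0$. Testing the equation of $v_k$ with $\phi\ell$, we obtain
$$\int\phi\,\langle A^{1/2}b_k,\xi\rangle=\int\ell\,\big(f_k\phi-\langle b_k,\nabla_\M\phi\rangle\big).$$
We divide by $\int\phi\geq\frac1{12}|B_r|$, use $r\|\phi\|\leq C|B_r|^{1/2}$, and let $r\to0$. The result is
$$|\langle b_k(x),A(x)^{1/2}\xi\rangle|\leq C|\xi|_x\,|b_k(x)|.$$
By \eqref{dense}, $|A(x)^{1/2}\xi|\leq C|\xi|_x$.

\emph{Step 3.} We prove the lower bound, for which we may assume $|\xi|_x=1$. For small $\delta>0$, consider the slabs $S_j=\{j\delta r\leq\ell<(j+1)\delta r\}$, $j\in\mathbb Z$. The Lipschitz vector field $Z=\sum_i\langle X_i(x),\xi\rangle X_i$ satisfies $Z\ell\geq\frac12$ near $x$. For times in $[0,r]$, its flow maps $B_r$ into $B_{Cr}$ with Jacobian at least $\frac12$. The images of $S_j\cap B_r$ at the times $0,3\delta r,6\delta r,\ldots$ are pairwise disjoint. Therefore $|S_j\cap B_r|\leq C\delta|B_r|$, and so
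$$\sum_j\Big(\frac{|G\cap S_j|}{|B_r|}\Big)^{1/\kappa}\geq c\,\delta^{\frac1\kappa-1}.$$
Let $\eta_j$ be the piecewise linear function of $\ell$ which equals $1$ on $S_j$ and decreases to $0$ across $S_{j-1}$ and $S_{j+1}$. Every compact subset of $G\cap S_j$ has $\M$-capacity at most $9\|\phi\eta_j\|^2$. By Lemma \ref{good}(i) and \eqref{comp},
$$c\,\delta^{\frac1\kappa-1}h\leq C\sum_j\|\phi\eta_j\|^2\leq Ch+\frac{C}{\delta^2r^2}\int_{B_{2^nr}}\langle A\xi,\xi\rangle.$$
We fix $\delta$ so small that the term $Ch$ is absorbed on the left. Dividing by $h$ and letting $r\to0$, we get $\langle A(x)\xi,\xi\rangle\geq C^{-1}$.
\end{proof}

The case $T=\emptyset$ deserves a separate statement. Its ``only if'' part is immediate.

\begin{theorem}\label{thcap}
An operator satisfying {\rm(A1)} is $X$-elliptic on $D$ if and only if there is $C_0$ such that $C_0^{-1}\cc(F)\leq\cc_\M(F)\leq C_0\,\cc(F)$ for all compact $F\subset D$. In that case \eqref{xell} holds with constants depending only on $C_0$, $X$, and $D$.
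\end{theorem}

\begin{remark}
Proposition \ref{key} is false in the plane. For any constant matrix $A$ with determinant $1$, the ratio between $\cc_\M(F)$ and the classical capacity of $F$ tends to $1$ as $F$ shrinks to a point.
\end{remark}

\section{Wiener's integral and ellipticity}\label{smain}

We return to the notation of Section \ref{sthin}. Lemma \ref{hump} compares two operators up to an additive error, so it says nothing about sets of very small capacity. We now remove the error by discarding a small open set.

\begin{lemma}\label{exhaust}
Let $\M$ be admissible, $Z\Subset D$, and $y\notin Z$. Let $\alpha\geq0$ be a subadditive function of the compact subsets of $Z$, and suppose that $\omega(F)\leq\alpha(F)+\delta$ for all of them. Then there is an open set $T\subseteq D\sm\{y\}$, with $\omega(T)\leq352\,\delta$, such that
$$\omega(F)\leq64\,\alpha(F)\qquad\text{for all compact $F\subseteq Z\sm T$ with $\textstyle\max_Fg\leq2\min_Fg$.}$$
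The same holds with $g\equiv1$ and $\omega=\cc_\M$, no point $y$ being removed.
\end{lemma}
\begin{proof}
In both cases $\omega(F)=\int g\,d\mu_F$, and on each compact subset of its domain $g$ agrees q.e.\ with a potential. Hence, for measures with compact support in that domain, an inequality between their potentials implies the same inequality between their integrals of $g$.

Call a compact $F\subseteq Z$ \emph{bad} if $\max_Fg\leq2\min_Fg$ and $\omega(F)>64\,\alpha(F)$. Its \emph{weight} is the positive number $\cc_\M(F)\min_Fg$. Suppose that bad sets $F_1,\ldots,F_k$ have been selected. Let $u_j$, $\mu_j$, $c_j$ be their potentials, measures, and capacities, and let $\gamma_j=\min_{F_j}g$. Put
$$E_k=\bigcup_{j\leq k}F_j,\qquad p_k=\sum_{j\leq k}u_j,\qquad q_k=\sum_{j\leq k}\gamma_ju_j,\qquad s_k=\sum_{j\leq k}\gamma_jc_j.$$
Fix open sets $G_j\supset F_j$ on which $g\leq3\gamma_j$ and whose capacity is at most $2c_j$. Let $T_k$ be the union of $G_1,\ldots,G_k$ and of the two open sets $\{p_k>\frac12\}\sm E_k$ and $\{q_k>g\}\sm E_k$, taken in the domain of $g$. We start from $T_0=\emptyset$. As $F_{k+1}$ we select a bad set disjoint from $T_k$, whose weight is at least half the supremum among such sets. If there is none, we stop.

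If $K\subset\{p_k>\frac12\}\sm E_k$ is compact, then $u_K\leq2p_k$, and so $\omega(K)\leq4s_k$. If $K\subset\{q_k>g\}\sm E_k$ is compact, then $\omega(K)\leq\int q_k\,d\mu_K=\sum_j\gamma_j\int u_K\,d\mu_j\leq s_k$. Since $\omega(G_j)\leq6\gamma_jc_j$, we have $\omega(T_k)\leq11s_k$.

To bound $s_k$, we use the symmetry of $\MM$ and the selection rule:
$$\sum_{i\leq k}\gamma_i\int p_k\,d\mu_i=s_k+\sum_{i\leq k}\gamma_i\int p_{i-1}\,d\mu_i+\sum_{j\leq k}\int q_{j-1}\,d\mu_j\leq s_k+\frac{s_k}2+2s_k\leq4s_k.$$
Let $\nu$ be the restriction of $\sum_{i\leq k}\mu_i$ to $\{p_k\leq8\}$. By Chebyshev's inequality, $\int g\,d\nu\geq\frac12s_k$. The potential of $\nu$ is at most $p_k$, hence at most $8u_{E_k}$ by domination. Therefore
$$s_k\leq16\,\omega(E_k)\leq16\sum_{j\leq k}\alpha(F_j)+16\delta\leq\frac{s_k}2+16\delta.$$
So $s_k\leq32\delta$, and the increasing union $T=\bigcup_kT_k$ has $\omega(T)\leq352\,\delta$. Either the selection stops or the selected weights tend to $0$. In both cases no bad set is disjoint from $T$.
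\end{proof}

\begin{proposition}\label{nec}
Let $\M$ be admissible and satisfy \eqref{WC} at $y$. Then there are an open set $T\subseteq D\sm\{y\}$ with $\W_y(T)<+\infty$ and a constant $C$ such that, for a.e.\ $x\in D\sm T$, both Green functions are positive at $x$ and
$$C^{-1}|\xi|_x^2\leq\frac{g_\M(x)}{g_\L(x)}\,\langle A(x)\xi,\xi\rangle\leq C|\xi|_x^2\qquad\text{for all }\xi\in\RN.$$
\end{proposition}
\begin{proof}
Lemma \ref{hump} applies to $\L$ and $\M$ in both orders, so the two operators have the same thin sets. Let $C_0$ be a constant valid for both orders. Choose $r$ so that both suprema in that lemma are less than $\frac1{352}$. We apply Lemma \ref{exhaust} in $Z=B_r\sm\{y\}$, once to $\M$ with $\alpha=C_0\omega_\L$, and once to $\L$ with $\alpha=C_0\omega_\M$. The two resulting open sets are thin, by Lemma \ref{indep}. The open sets $\{g_\L<|x-y|\}$ and $\{g_\M<|x-y|\}$ are thin too, since $\omega(K)=\int g\,d\mu_K$. Let $T_0$ be the intersection of $B_\rho$ with the union of these four sets, where $\rho<r$ is so small that $\omega_\M(T_0)<\frac13$.

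Let $x\in B_\rho\sm(T_0\cup\{y\})$. In a neighborhood $U$ of $x$, each Green function is within a factor $\sqrt2$ of its positive value at $x$. Thus \eqref{comp} holds in $U\sm T_0$, with $a=g_\M(x)/g_\L(x)$ and with the constant $128\,C_0$. Let $T_0^*$ be given by Lemma \ref{open}(ii) for $\M$. It is thin, since $\omega_\M(T_0^*)<1$. By Proposition \ref{key} and Lemma \ref{open}(iii), the assertion holds with $T=T_0^*\cup(D\sm\overline{B_{\rho/2}})$.
\end{proof}

We need one more elementary fact, which allows us to pass from one energy space to the other.

\begin{lemma}\label{product}
Let $\M,\M'$ satisfy {\rm(A1)}, and let their matrices be comparable a.e.\ on a measurable set $V$. If $u\in H_\M$ and $v\in H_{\M'}$ are bounded, and $u=0$ a.e.\ outside $V$, then $uv\in H_\M$. If the matrices are equal on $V$, then $\nabla_\M(uv)=v\nabla_\M u+u\nabla_{\M'}v$.
\end{lemma}
\begin{proof}
Take uniformly bounded $v_k\in C_0^1(D)$ converging to $v$ in $H_{\M'}$ and a.e. Then $\nabla_\M(uv_k)=v_k\nabla_\M u+uA^{1/2}\nabla v_k$ converges in $L^2$, and both claims follow.
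\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\M$ be admissible, with ${\rm tr}\,A\geq c>0$ a.e., and let $y\in D$. The following are equivalent.
\begin{itemize}
\item[(i)] $\M$ satisfies the Wiener criterion \eqref{WC} at $y$.
\item[(ii)] There are an open set $T\subseteq D\sm\{y\}$ with $\W_y(T)<+\infty$, and a function $\theta\in H_\L\cap H_\M$ equal to $1$ a.e.\ outside $T$, such that $\M$ is $X$-elliptic on $\{\theta\neq0\}$.
\end{itemize}
If the upper bound in \eqref{xell} holds a.e.\ in $D$, they are also equivalent to \eqref{fineell}.
\end{theorem}
\begin{proof}
Given $T$ and a small $\rho$, we write $T_\rho=T\cap B_\rho$. We fix $\chi\in C_0^\infty(B_\rho)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{\rho/2}$. A superscript on a potential indicates the operator.

Assume (i), and let $T$ be as in Proposition \ref{nec}. The fields $X_j$ have no common zero, because $d$ is finite. Taking traces in Proposition \ref{nec}, we see that $g_\M/g_\L$ lies between positive constants a.e.\ outside $T$. Hence $\M$ is $X$-elliptic on $D\sm T$. Choose $\rho$ with $\omega_\L(T_\rho)<\frac13$ and $\omega_\M(T_\rho)<\frac13$, and put
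$$\theta_\L=\chi\min\{1,\tfrac32(1-u^\L_{T_\rho})\}\in H_\L,\qquad\theta_\M=\chi\min\{1,\tfrac32(1-u^\M_{T_\rho})\}\in H_\M.$$
Both functions vanish a.e.\ on $T$. By Lemma \ref{product}, $\theta=\theta_\L\theta_\M$ belongs to $H_\L\cap H_\M$. By Lemma \ref{open}(ii), and since the two operators have the same thin sets, $\theta=1$ a.e.\ outside a thin open set. This proves (ii).

Assume (ii). By truncation we may suppose $0\leq\theta\leq1$. We redefine the matrix of $\L$ to be $A$ on $V=\{\theta>0\}$. The new operator, still denoted by $\L$ and with form $\LL$, is $X$-elliptic on $D$. So it has the same energy space, it satisfies \eqref{WC}, and $T$ is $\L$-thin. If $u$ is bounded and vanishes a.e.\ on $T$, then $u=\theta u$. Since gradients vanish a.e.\ on level sets, Lemma \ref{product} shows that, for such $u$,
\begin{equation}\label{same}
u\in H_\L\iff u\in H_\M,\qquad\text{and in this case }\nabla_\L u=\nabla_\M u.
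\end{equation}
Fix $\rho,\e>0$. Let $F\subset B_r\sm\{y\}$ be compact, with $r$ so small that $u_F^\M\leq\e$ outside $B_{\rho/2}$, as in \eqref{far}. The potentials of shrinking compact neighborhoods of $F$ converge to that of $F$, in energy and hence at $y$. So there is an open set $G\Subset D$ with $y\notin G$, $G\supset T_\rho\cup F$, and
$$\omega_\L(G)\leq\omega_\L(T_\rho)+\omega_\L(F)+\e.$$
The function $z=\chi(1-u_G^\L)$ vanishes a.e.\ on $T$, so $z\in H_\M$ by \eqref{same}. Thus
$$w=(z+u_F^\M-1-\e)^+\in H_\M.$$
This function vanishes a.e.\ on $T\cup G$ and outside $B_{\rho/2}$. In particular $\MM(u_F^\M,w)=0$, and \eqref{same} gives
$$\MM(w,w)=\MM(z,w)=\LL(z,w)=-\LL(u_G^\L,w)\leq0.$$
Hence $w=0$, that is, $u_F^\M\leq u_G^\L+\e$ a.e.\ in $B_{\rho/2}$. The left-hand side is continuous at $y$. By Lemma \ref{open}(i) for $\L$, we get
$$\omega_\M(F)\leq\omega_\L(G)+\e\leq\omega_\L(F)+\omega_\L(T_\rho)+2\e.$$
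Letting $r\to0$ and then $\rho,\e\to0$, we conclude that every $\L$-thin set is $\M$-thin. In particular $T$ is $\M$-thin. We can therefore repeat the argument with $\L$ and $\M$ interchanged. The two operators have the same thin sets, and (i) follows from Proposition \ref{regthin}.

Finally, (ii) always implies \eqref{fineell}. If the upper bound holds in $D$, then $H_\L\subseteq H_\M$, and \eqref{fineell} implies (ii) with $\theta=\theta_\L$.
\end{proof}

For $X=(\de_1,\ldots,\de_N)$ the upper bound is automatic, and we obtain the converse of the theorem of Littman, Stampacchia, and Weinberger.

\begin{corollary}\label{coreucl}
Let $\M$ be admissible, with ${\rm tr}\,A\geq c>0$. The operators $\M$ and $\Delta$ have $y$ as a regular point for the same open sets if and only if the least eigenvalue of $A$ is essentially bounded away from zero outside an open set which is thin at $y$ in the classical sense.
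\end{corollary}

\begin{corollary}\label{cordistr}
Let $Y$ be a second family of vector fields satisfying our standing assumptions. If the $X$-elliptic and the $Y$-elliptic operators have the same regular points for every open $\O\Subset D$, then
$${\rm span}\{X_j(y)\}={\rm span}\{Y_j(y)\}\qquad\text{for every }y\in D.$$
The converse holds when the dimension of these spaces is constant.
\end{corollary}
\begin{proof}
By Lemma \ref{open}(i), a thin open set cannot have full measure in a neighborhood of $y$. So Theorem \ref{main} shows that the quadratic forms of $X$ and $Y$ are uniformly comparable along a sequence tending to $y$. By continuity they are comparable at $y$, and hence have the same kernel. Conversely, if the spans agree and have constant dimension, the two forms are comparable near each point. Then (ii) holds with a smooth $\theta$.
\end{proof}

\begin{remark}\label{example}
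The exceptional set in Theorem \ref{main} is needed. In $\R^5$, with coordinates $(s,z,t)\in\R\times\R^3\times\R$, consider near the origin the H\"ormander systems
$$X=\{\de_s,\ \de_{z_i},\ z_i\de_t,\ s^2\de_t\},\qquad Y=\{\de_s,\ \de_{z_i},\ z_i\de_t,\ s^3\de_t\}\qquad(i=1,2,3).$$
Their quadratic forms are not comparable, as one sees near $\{z=0\}$. Nevertheless they have the same regular points for every open set. Indeed, the form of $Y$ is at most that of $X$, and both are elliptic away from the $t$-axis. They are comparable outside $T=\{|z|<s^2\}$. At a point $y$ of the $t$-axis we have $|B_\rho|\simeq\rho^6$, and $T\cap B_\rho$ lies in a box with one side of order $\rho$ and four of order $\rho^2$. A cut-off function of this box gives $\cc(T\cap B_\rho)\leq C\rho^5$. Hence $\W_y(T)<+\infty$.

The normalization of the trace is needed as well. For $A=|x-y|\,I$, the Wiener test of \cite{FJK} at $y$ is equivalent to the classical one.
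\end{remark}

\section{Fine topology and Carnot groups}\label{scarnot}

Let $\G$ be a Carnot group of homogeneous dimension $Q\geq3$; this excludes only $\R$ and $\R^2$. In this section $\cc$ is the outer capacity of a sub-Laplacian relative to the whole group, so that
\begin{equation}\label{isocap}
\cc(B_r)=c\,r^{Q-2},\qquad|E|^{\frac{Q-2}Q}\leq C\,\cc(E).
\end{equation}
On subsets of a fixed ball, it is comparable to the Sobolev capacity and to the capacity relative to a larger ball. A set $V$ is \emph{finely open} if $\W_x(\G\sm V)<+\infty$ for all $x\in V$. In that case
\begin{equation}\label{density}
\cc(\overline{B_r(x)}\sm V)=o(r^{Q-2})\qquad\text{for each }x\in V.
\end{equation}
We use the following known facts (see \cite{BBL1} and \cite[Corollary 1.3 and Theorem 1.4]{BBL2}).
\begin{itemize}
\item[(F1)] The fine topology is the coarsest one making the superharmonic functions continuous. In particular it is regular.
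\item[(F2)] A set has capacity zero if and only if it is finely discrete.
\item[(F3)] A set and its fine closure have the same Sobolev capacity.
\item[(F4)] If $V$ is finely open, there are open sets $O$ of arbitrarily small capacity such that $V\cup O$ is open.
\end{itemize}
By (F4), finely open sets are measurable, and their capacity is the supremum of the capacities of their compact subsets.

\begin{lemma}\label{separ}
Let $V_-,V_+$ be disjoint finely open sets, and let $B$ be a ball of radius $r$ with $|V_\pm\cap B|\geq\eta|B|$. Then $\cc(\overline B\sm(V_-\cup V_+))\geq c(\eta)\,r^{Q-2}$, with $c(\eta)>0$.
\end{lemma}
\begin{proof}
By (F4), it suffices to bound $\cc(O)$ from below for open sets $O\supseteq\overline B\sm(V_-\cup V_+)$ such that $V_\pm\cup O$ are open. The sets $K_\pm=(\overline B\sm O)\cap V_\pm$ are disjoint and compact. Let $\zeta$ be smooth, with $0\leq\zeta\leq1$, equal to $1$ near $K_-$ and to $0$ near $K_+$. Let $\psi$ be the potential of $O$, and put $v=\zeta(1-\psi)$. Almost everywhere in $B$ we have $|Xv|\leq|X\psi|$, $v=0$ on $V_+$, and $v=1-\psi$ on $V_-$. If $|\{\psi>\frac12\}|>\frac\eta2|B|$, the bound follows from \eqref{isocap}. Otherwise it follows from the Poincar\'e inequality for $v$ in $B$.
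\end{proof}

\begin{theorem}\label{thcarnot}
Let $\G,\G'$ be Carnot groups of homogeneous dimensions $Q,Q'\geq3$. Some nonempty finely open subsets of $\G$ and $\G'$ are homeomorphic in the fine topologies if and only if $\G$ and $\G'$ are isomorphic as Carnot groups.
\end{theorem}
\begin{proof}
An isomorphism preserves distances and capacities up to constants, hence it preserves the fine topology. Conversely, let $f$ be a fine homeomorphism between nonempty finely open sets. Primes refer to $\G'$.

\emph{Step 1.} We find a nonempty finely open set $V$ such that
\begin{equation}\label{fcap}
C^{-1}\cc(E)\leq\cc'(f(E))\leq C\,\cc(E)\qquad\text{for all }E\subseteq V.
\end{equation}
By (F1), the domain of $f$ contains a set $Z$, with nonempty fine interior $V_0$, such that $Z$ and $f(Z)$ are bounded and finely closed.

We claim that $\cc'(f(E_k))\to0$ whenever $E_k\subseteq Z$ and $\cc(E_k)\to0$. Passing to subsequences, we may assume $\sum_k\cc(E_k)<+\infty$. Let $Z_j$ be the fine closure of $\bigcup_{k\geq j}E_k$. By (F3), $\bigcap_jZ_j$ has capacity zero. By (F2), so has $\bigcap_jf(Z_j)$. By (F4), there is an open set $O$ with $\cc'(O)<\e$ such that all the sets $f(Z_j)\sm O$ are compact. They decrease to a set of capacity zero. Hence $\lim_j\cc'(f(Z_j))\leq\e$, and the claim follows.

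Thus for every $\delta>0$ there is $C_0$ with $\cc'(F)\leq C_0\,\cc(f^{-1}(F))+\delta$ for all $F\subseteq f(Z)$. We apply Lemma \ref{exhaust}, with $g\equiv1$, in a large ball of $\G'$. If $\delta$ is small, then by (F3) the fine closure of $T\cap f(Z)$ does not contain $f(V_0)$. So there is a nonempty finely open $V_1\subseteq V_0$ such that $\cc'(F)\leq C\,\cc(f^{-1}(F))$ for all compact $F\subseteq f(V_1)$. If $E\subseteq V_1$ and $O\supseteq E$ is open, then $f(O\cap V_1)$ is finely open, and so its capacity is at most $C\,\cc(O)$. This is the upper bound in \eqref{fcap}. We obtain the lower bound by repeating the argument for $f^{-1}$ on $f(V_1)$.

\emph{Step 2.} Put $\gamma=\frac{Q-2}{Q'-2}$ and $\eta=2^{-Q-2}$. We show that there are $\e_0,C_1>0$ such that each ball $B$ of radius $r$ with $\cc(\overline B\sm V)\leq\e_0r^{Q-2}$ admits a point $z_B\in\G'$ satisfying
\begin{equation}\label{center}
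|\{x\in B\cap V\,:\,d'(f(x),z_B)\leq C_1r^\gamma\}|\geq(1-\eta)|B|.
\end{equation}
We require first that $\e_0$ be so small that $|B\sm V|\leq\frac\eta2|B|$. Put $R=r^\gamma$ and $E=f(\overline B\cap V)$. Then $\cc'(E)\leq CR^{Q'-2}$. Truncating the potential of an open neighborhood of $E$, and using \eqref{isocap}, we get a function $\phi$ equal to $1$ near $E$, with
$$0\leq\phi\leq1,\qquad\|X'\phi\|_2^2\leq CR^{Q'-2},\qquad|\{\phi>0\}|\leq CR^{Q'}.$$
Cover $\G'$ by balls $B_i'$ of radius $R$ whose doubles have bounded overlap. Multiplying $\phi$ by cut-off functions of these balls, or of dyadic rings around any point $z$, we obtain
\begin{equation}\label{sums}
\sum_i\cc'(E\cap B_i')+\sum_{j\geq1}\cc'\big(E\cap\{d'(\cdot,z)=2^jR\}\big)\leq CR^{Q'-2}=Cr^{Q-2}.
\end{equation}
The sets $S_i=B\cap V\cap f^{-1}(B_i')$ satisfy $\sum_i|S_i|\geq\frac12|B|$. By \eqref{isocap}, \eqref{fcap}, and \eqref{sums}, they also satisfy $\sum_i|S_i|^{(Q-2)/Q}\leq Cr^{Q-2}$. Hence $|S_i|\geq\eta_0|B|$ for some $i$, with $\eta_0>0$ independent of $B$ and $\e_0$. Let $z_B$ be the center of this ball $B_i'$, and put $u=d'(f(\cdot),z_B)$ on $V$.

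Suppose that $|B\cap\{u>2^nR\}|>\frac\eta2|B|$. For $1\leq j\leq n$, Lemma \ref{separ} applies to the finely open sets $\{u<2^jR\}$ and $\{u>2^jR\}$, with $c=c(\min\{\eta_0,\frac\eta2\})$. If also $\e_0\leq\frac c2$, we get $\cc(\overline B\cap\{u=2^jR\})\geq\frac c2r^{Q-2}$. By \eqref{fcap} and \eqref{sums}, $n$ is bounded by a constant. This proves \eqref{center}.

\emph{Step 3.} Let $V^{(k)}$ be the set of the $x\in V$ such that Step 2 applies to $B_r(x)$ for all $r\leq\frac1k$. By \eqref{density}, these sets cover $V$. If two balls of radii at most $r$ satisfy \eqref{center} and contain a common ball of radius $\frac r2$, then the two sets in \eqref{center} intersect. The corresponding points are therefore at distance at most $2C_1r^\gamma$.

Let $x\in V^{(k)}$. The preimage of any ball centered at $f(x)$ is finely open, so it has Lebesgue density $1$ at $x$. Hence $z_{B_r(x)}\to f(x)$ as $r\to0$. Summing over dyadic radii, we get $d'(f(x),z_{B_r(x)})\leq Cr^\gamma$. With $r=2d(x,\tilde x)$ we deduce
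$$d'(f(x),f(\tilde x))\leq C\,d(x,\tilde x)^\gamma\qquad\text{for }x,\tilde x\in V^{(k)},\ d(x,\tilde x)\leq\tfrac1{2k}.$$
The set $f(V)$ has positive measure, so its Hausdorff dimension is $Q'$. Therefore $Q'\leq Q/\gamma$, which means $Q\leq Q'$. By symmetry $Q=Q'$, and $\gamma=1$.

Thus $f$ is Lipschitz on a set whose image has positive outer measure, and we extend this restriction to the closure. A Lipschitz map from a measurable subset of $\G$ to $\G'$ is Pansu differentiable a.e.\ and satisfies the area formula \cite{P,Ma}. So at some point the differential is a homogeneous homomorphism whose image has positive measure. It is surjective, and it is injective because $Q=Q'$.
\end{proof}

In particular, the fine topologies of the spaces $\RN$, $N\geq3$, and of the Heisenberg groups are pairwise non-homeomorphic.

\end{document}
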